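\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The tropical Calabi--Yau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Calabi--Yau theorem for tropical surfaces. Under the local Hodge index condition, which every smooth tropical surface satisfies, the Monge--Amp\`ere equation has a unique solution for every compactly supported measure of the correct mass. The solution is convex away from the vertices, but in general not at them. We also prove, in all dimensions and up to real linear equivalence, the conjecture of Amini, Piquerez and Wu on when convex solutions always exist. Finally, we show that the theorem for surfaces has no direct analogue in dimension three.
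\end{abstract}

\maketitle
\tableofcontents

In complex geometry, Yau's theorem \cite{Yau} says that the volume form of a K\"ahler metric can be prescribed freely within a given class. There are counterparts on compact affine manifolds \cite{CY} and on Berkovich spaces \cite{BFJ}. Since tropical varieties are the polyhedral shadows of the latter, one expects a tropical counterpart as well. This problem has been taken up by Botero, Mazzon and Pille-Schneider \cite{BMP}, and by Amini, Piquerez and Wu \cite{APW}, in both cases with convex potentials. The equation is then solvable on smooth tropical curves and, by \cite{APW}, on varieties that are locally the product of a matroidal curve and a vector space. However, it is also shown in \cite{APW} that existence fails in every dimension $d\geq2$ under a genericity assumption, and it is conjectured there that these products are the only cases in which it holds.

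The main purpose of this paper is to show that, on surfaces, the Calabi--Yau theorem is true once convexity is replaced by the weaker requirement that the curvature current be positive. This condition imposes nothing at the vertices, where the Monge--Amp\`ere measure may therefore be negative. What controls the vertices instead is the Hodge index theorem. We prove that the equation has a unique solution for every compactly supported measure of the correct mass, provided each local intersection matrix has exactly one positive eigenvalue (Theorem \ref{thm:main}). For strictly convex polarizations this condition is also necessary (Theorem \ref{thm:converse}). The result covers smooth tropical surfaces, and integral affine surfaces with focus-focus singularities. We then turn to arbitrary dimension. We prove the open direction of the conjecture of \cite{APW}, with ``matroidal'' understood up to real linear isomorphism (Theorem \ref{thm:APW}). We end with a three-dimensional Bergman fan on which the corresponding enlargement of the class of potentials is no longer enough (Theorem \ref{thm:three}).

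\section{Plurisubharmonic functions on tropical surfaces}

Let $X\subset\R^{n}$ be a finite, connected polyhedral complex of pure dimension two, whose facets are affinely isomorphic to triangles, half-strips or quadrants. The embedding serves only to measure distances, so any finite, connected, pure two-dimensional simplicial complex is allowed. We let $\rho:X\to[0,\infty)$ be the proper function which is affine on cells, vanishes at the vertices and has slope one on the unbounded edges. We abbreviate piecewise affine, with finitely many pieces, by PL.

We assume that each facet $\sigma$ carries a constant area element, and each edge $e$ an affine coordinate $x$ with coordinate vector $\tau_{e}$. For every $\sigma\supset e$ we are also given a vector $n_{e,\sigma}$ pointing into $\sigma$, such that $\tau_{e}$ and $n_{e,\sigma}$ span a parallelogram of area one. These vectors define coordinates $(x,y)$ on $\sigma$, with $y=0$ on $e$. If $f$ has one-sided derivatives, we put
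\[
\kappa_{e}(f)=\sum_{\sigma\supset e}(f|_{\sigma})_{y}\qquad\text{on }e.
\]
For a balanced weighted complex in $\R^{n}$, we take the lattice area divided by the weight, and choose the $n_{e,\sigma}$ with sum zero. Then $\kappa_{e}(f)$ is the weight of $e$ in the corner locus of $f$.

At a vertex $v$ we orient the $\tau_{e}$ away from $v$. If $e$ and $e'$ span the facet $\sigma$, let $1/m_{\sigma}$ be the area spanned by $\tau_{e}$ and $\tau_{e'}$. Then $n_{e,\sigma}-m_{\sigma}\tau_{e'}$ is parallel to $e$. Hence there is a symmetric matrix $M_{v}$, indexed by the edges at $v$, with
\begin{equation}
\kappa_{e}(f)=\sum_{e'}(M_{v})_{ee'}\,\partial_{\tau_{e'}}f.\label{eq:M}
\end{equation}
Its nonzero off-diagonal entries are the $m_{\sigma}$. This is Cartwright's local intersection matrix \cite{Cartwright}.

\begin{defn}
We call $X$ a \emph{tropical surface} if, for every vertex $v$, the link of $v$ is connected and $M_{v}$ has a positive eigenvalue. It satisfies the \emph{Hodge condition} if every $M_{v}$ has exactly one positive eigenvalue.

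A \emph{polarization} $\theta$ consists of numbers $c_{e}\geq0$ and vectors $\theta_{v}$ with $M_{v}\theta_{v}=(c_{e})_{e\ni v}$, such that the numbers $\gamma_{v}=\theta_{v}\cdot M_{v}\theta_{v}$ have a positive sum $V$. It is \emph{strictly convex} if all $c_{e}$, and all entries of all $\theta_{v}$, are positive.
\end{defn}

In \cite{Cartwright} the Hodge condition is part of the definition of a tropical surface. From now on $(X,\theta)$ is a polarized tropical surface in our sense. We regard $\theta_{v}$ as the function on the star of $v$ which is affine on cells, vanishes at $v$ and has the given slopes. Thus $\kappa_{e}(\theta_{v})=c_{e}$.

\begin{defn}
A continuous function $\varphi$ on an open subset of $X$ is \emph{psh} if it is convex on the facets and $\kappa_{e}(\varphi)\geq0$ in the interior of every edge. We write $\PSH(X,\theta)$ for the set of bounded functions $u$ on $X$ such that $\theta_{v}+u$ is psh on the open star of each vertex $v$.
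\end{defn}

By convexity, $\kappa_{e}(\varphi)\geq0$ at $x$ if and only if $\sum_{\sigma}(\varphi|_{\sigma}(x,y)-\varphi(x,0))\geq0$ for small $y>0$. So the class of psh functions is closed under maxima and locally uniform limits. Moreover, it suffices to test the condition at the \emph{regular} points of $e$, that is, where $\varphi|_{e}$ is differentiable. At such a point the directional derivative of each $\varphi|_{\sigma}$ is linear, and we denote it by $\nabla\varphi$.

\begin{lem}\label{lem:support}
Let $\varphi$ be psh near an interior point $x_{0}$ of $e$, and let $s$ be a subgradient of $\varphi|_{e}$ at $x_{0}$. Then there are numbers $\nu_{\sigma}$ with $\sum\nu_{\sigma}\geq0$ such that
\[
\varphi\geq\varphi(x_{0},0)+s(x-x_{0})+\nu_{\sigma}y\qquad\text{on each }\sigma\supset e.
\]
\end{lem}

\begin{proof}
At a regular point take $\nu_{\sigma}=\varphi_{y}$. These numbers are locally bounded from above by convexity, and then from below since their sum is non-negative. Limits of regular points give the two extreme subgradients, and convex combinations give the rest.
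\end{proof}

Thus a psh function is locally convex, except possibly at the vertices. In spite of this exception we have good estimates.

\begin{prop}\label{prop:lip}
There is a constant $C$, and for every compact $K\subset X$ a constant $C_{K}$, such that every $u\in\PSH(X,\theta)$ satisfies $u\geq\sup u-C_{K}$ on $K$, and is $C(1+\osc u)$-Lipschitz on each facet.
\end{prop}

\begin{proof}
Fix a vertex $v$ and put $\varphi=\theta_{v}+u$. By the Perron--Frobenius theorem, the largest eigenvalue $\lambda>0$ of $M_{v}$ has an eigenvector $G$ with positive entries. For almost every small $r$, the points $p_{e}=v+r\tau_{e}/G_{e}$ are regular. Let $s_{e}$ be the slope of $\varphi|_{e}$ at $p_{e}$. If $e$ and $e'$ span a facet, convexity on $[p_{e},p_{e'}]$ gives
\[
\partial_{\tau_{e'}}\varphi(p_{e})\leq\frac{G_{e'}}{G_{e}}s_{e}+\frac{G_{e'}}{r}\big(\varphi(p_{e'})-\varphi(p_{e})\big).
\]
Insert this in the inequality $\kappa_{e}(\varphi)\geq0$ using \eqref{eq:M}, multiply by $G_{e}$ and sum over $e$. The last terms cancel, and we get $\lambda\sum G_{e}s_{e}\geq0$. Letting $r\to0$, we obtain
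\begin{equation}
\sum_{e\ni v}G_{e}\,\partial_{\tau_{e}}u(v)\geq-C.\label{eq:slopes}
\end{equation}

Assume that $\sup u=0$. Being bounded and convex on facets, $u$ is non-increasing in the unbounded directions of each facet, so the supremum is attained at a vertex. A lower bound for $u(v)$ bounds all the slopes $\partial_{\tau_{e}}u(v)$ from above, by convexity. It then bounds them from below by \eqref{eq:slopes}, and this bounds $u$ from below at the neighbouring vertices. Since $X$ is connected, $u$ is bounded at all vertices by a uniform constant, and $|u_{x}|\leq C$ on all edges.

Let $p\in e$ be regular and $\sigma\supset e$. There is a point of $\sigma$ at bounded distance from $p$ whose $y$-coordinate is a fixed positive number. Comparing $u$ at this point with its supporting function at $p$ gives $u_{y}(p)\leq C(1-u(p))$. Since $\kappa_{e}(u)\geq-c_{e}$, it follows that $|\nabla u(p)|\leq C(1-u(p))$. Taking $p$ near a vertex, we get on each facet an affine minorant of $u$ with bounded coefficients. This proves the first claim.

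For the second, fix a direction in $\sigma$. Almost every line with this direction either leaves $\sigma$ at a regular point or never leaves it. In the first case the derivative of $u$ along the line is at most its value at the exit point. In the second case it is non-positive.
\end{proof}

\section{The Monge--Amp\`ere measure}

Let $\D$ be the space of continuous functions on $X$ which have compact support, are smooth on each closed facet, and are constant near each vertex. Every locally Lipschitz function $g$ on $X$ is a locally uniform limit of functions $g_{k}$ which belong to $\D$ except for the condition on the support, and which are uniformly Lipschitz on each compact set. Indeed, we may extend $g$ to $\R^{n}$, mollify at scale $1/k$, and flatten the result within distance $1/k$ of the vertices. We call $(g_{k})$ a \emph{smoothing} of $g$.

For $f\in\D$ and locally Lipschitz $a,b$ we put
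\[
[f;a,b]=\sum_{\sigma}\int_{\sigma}\cof D^{2}f(\nabla a,\nabla b)+\sum_{e}\int_{e}\kappa_{e}(f)\,a_{x}b_{x}\,dx,
\]
where $\cof D^{2}f(\nabla a,\nabla b)=f_{yy}a_{x}b_{x}-f_{xy}(a_{x}b_{y}+a_{y}b_{x})+f_{xx}a_{y}b_{y}$. This is symmetric in $a$ and $b$, and $[f;a,b_{k}]\to[f;a,b]$ if $(b_{k})$ is a smoothing of $b$.

If $a$ is locally Lipschitz and convex on the facets, let $T(a)$ be the measure, with values in quadratic forms, given by $\cof D^{2}a$ on the open facets and by $\kappa_{e}(a)\,dx$ on the open edges. This is the super current $dd^{\#}a$ of Lagerberg \cite{Lagerberg}, taken along $X$ and written in coordinates. It is positive exactly when $a$ is psh, so our definition is of the kind used in \cite{CLD}.

\begin{lem}\label{lem:ibp}
For such $a$ and $f,g\in\D$ we have $[f;a,g]=\int T(a)(df,dg)$.
\end{lem}

\begin{proof}
On a facet put $J=f_{y}a_{x}-f_{x}a_{y}$. This function has bounded variation and vanishes near the vertices, and
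\[
\cof D^{2}f\,\nabla a-\cof D^{2}a\,\nabla f=(J_{y},-J_{x}).
\]
By the Gauss--Green formula, the integral of $J_{y}g_{x}-J_{x}g_{y}$ over the facet is the sum over its edges of $-\int_{e}Jg_{x}\,dx$. Summing over the facets gives the claim.
\end{proof}

For $u\in\PSH(X,\theta)$, let $T_{u}$ be the positive measure given locally by $T(\theta_{v}+u)$.

\begin{defn}
The \emph{Monge--Amp\`ere measure} of $u\in\PSH(X,\theta)$ is the functional on $\D$ given by
\[
\langle\MA(u),f\rangle=\sum_{v}\gamma_{v}f(v)-2\sum_{e}c_{e}\int_{e}f_{x}u_{x}\,dx-[f;u,u].
\]
\end{defn}

If $f$ is supported in the open star of $v$, Lemma \ref{lem:ibp} gives $[f;\theta_{v},b]=\sum c_{e}\int_{e}f_{x}b_{x}$ for every Lipschitz $b$. Consequently
\[
\langle\MA(u),f\rangle=-[f;\varphi,\varphi],\qquad\varphi=\theta_{v}+u.
\]
In the plane this is the distributional form of $2\det D^{2}\varphi$ (cf.\ \cite{FM}). Locally uniform convergence of convex functions implies convergence of their gradients almost everywhere. Hence $\MA$ is continuous along locally uniformly convergent sequences of bounded oscillation.

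We say that a point $p$ is \emph{exposed} for $\varphi$ if there is a PL psh function $g$ near $p$ such that $\varphi-g$ has a strict local minimum at $p$. A point is exposed for $u$ if it is exposed for $\theta_{v}+u$.

\begin{prop}\label{prop:positive}
Let $\varphi$ be psh and locally Lipschitz on an open set $U$ containing no vertex. Then $f\mapsto-[f;\varphi,\varphi]$ is a positive measure on $U$. It vanishes if no point of $U$ is exposed.
\end{prop}

\begin{proof}
In an open facet we get twice the Alexandrov measure $\omega_{\varphi}$, that is, twice the area of the subgradient image. Almost every subgradient is attained at only one point, and that point is exposed. So it remains to work near an interior point of an edge $e$.

Assume first that $\varphi_{xx}\leq K$. We claim that
\begin{equation}
-[f;\varphi,\varphi]=2\sum_{\sigma}\int_{\sigma\setminus e}f\,d\omega_{\varphi}+2\int_{e}f\,\varphi_{xx}\,\kappa_{e}(\varphi)\,dx.\label{eq:edge}
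\end{equation}
If $\psi$ is smooth on $\sigma$, integration by parts gives
\[
-\int_{\sigma}\cof D^{2}f(\nabla\psi,\nabla\psi)-\int_{e}f_{y}\psi_{x}^{2}=2\int_{\sigma}f\det D^{2}\psi+2\int_{e}f\psi_{xx}\psi_{y}.
\]
We apply this to $\psi(x,y)=(\varphi*j_{\epsilon})(x,y+2\epsilon)$, where $j_{\epsilon}$ is a mollifier, and let $\epsilon\to0$. On $e$ we have $\nabla\psi\to\nabla\varphi$ boundedly at the regular points, and $\psi_{xx}\to\varphi_{xx}$ weakly$^{*}$ in $L^{\infty}$. No interior mass escapes to $e$. Indeed $\det D^{2}\psi\leq K\psi_{yy}$, so the mass in $\{0<y<\delta\}$ is at most $K\int(\psi_{y}(x,\delta)-\psi_{y}(x,0))\,dx$, which tends to zero when $\epsilon\to0$ and then $\delta\to0$. Summing over $\sigma$ proves \eqref{eq:edge}.

This gives positivity. Suppose that $\varphi_{xx}\kappa_{e}(\varphi)>0$ at a point where $\varphi|_{e}$ is twice differentiable. Lower all the $\nu_{\sigma}$ of Lemma \ref{lem:support} by the same positive amount, so that their sum becomes zero. We obtain a psh function, affine on each facet, which exposes the point. Thus \eqref{eq:edge} vanishes if no point is exposed by a function that is affine on each facet.

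For general $\varphi$ and small $t>0$, put
\[
\varphi^{t}(x,y)=\min_{x'}\Big(\varphi(x',y)+\frac{(x-x')^{2}}{2t}\Big),
\]
with $x'$ in a fixed small interval. This function is convex on facets, satisfies $\varphi_{xx}^{t}\leq1/t$, and tends uniformly to $\varphi$. If $x'$ is the minimizer at $(x,0)$, then $s=(x-x')/t$ is a subgradient of $\varphi|_{e}$ at $x'$. If $\ell$ is the supporting function from Lemma \ref{lem:support}, then $\ell-ts^{2}/2$ supports $\varphi^{t}$ at $(x,0)$. So $\varphi^{t}$ is psh.

Finally, let $\ell$ be affine on facets with $\ell_{x}=s$, and suppose that it exposes $\varphi^{t}$ at $p$. Then
\[
(\varphi-\ell)(x',y)-ts^{2}/2\geq(\varphi^{t}-\ell)(x'+ts,y),
\]
with equality at $p-ts\tau_{e}$. Hence this point is exposed for $\varphi$. Both statements now follow by letting $t\to0$.
\end{proof}

Fix a smooth non-increasing function $\eta$ on $[0,\infty)$ with compact support, equal to one near $0$, and put $\chi_{R}=\eta(\rho/R)\in\D$.

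\begin{lem}\label{lem:cutoff}
Let $u\in\PSH(X,\theta)$, let $a$ be a difference of two elements of $\PSH(X,\theta)$, and let $b$ have bounded gradient. As $R\to\infty$,
\[
\int T_{u}(d\chi_{R},d\chi_{R})\to0,\qquad\int_{e}(\chi_{R})_{x}a_{x}\,dx\to0,\qquad[\chi_{R};a,b]\to0.
\]
\end{lem}

\begin{proof}
Since $u$ is Lipschitz and convex on facets, $T_{u}$ has mass $O(R)$ on the support of $\chi_{R}$. This gives the first limit. On an unbounded edge, $a_{x}$ tends to zero at infinity, while $(\chi_{R})_{x}$ and $\kappa_{e}(\chi_{R})$ are bounded in $L^{1}$. On a half-strip, $D^{2}\chi_{R}=O(R^{-2})$ is supported on a set of area $O(R)$. On a quadrant, $u(Rz)/R\to0$ uniformly, so $\nabla u(Rz)\to0$ almost everywhere by convexity. The same then holds for $a$, and we conclude by rescaling and dominated convergence.
\end{proof}

\subsection{The mass at a vertex}

Let $\Lambda$ be the link of $v$. We realize it in the tangent cone of $X$ at $v$ as the union of the arcs $(1-t)\tau_{e}+t\tau_{e'}$, $0\leq t\leq1$, one for each facet $\sigma\ni v$. We identify positively homogeneous functions on the cone with functions on $\Lambda$. For $h\in H^{1}(\Lambda)$, put
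\[
q(h)=\sum_{e}(M_{v}\mathbf{1})_{e}\,h(\tau_{e})^{2}-\sum_{\sigma}m_{\sigma}\int_{0}^{1}h'(t)^{2}\,dt,
\]
where $\mathbf{1}=(1,\dots,1)$. Let $\mathbf{h}=(h(\tau_{e}))_{e}$, and let $\tilde{h}$ be $h$ minus its affine interpolation on each arc. Then
\begin{equation}
q(h)=\mathbf{h}\cdot M_{v}\mathbf{h}-\sum_{\sigma}m_{\sigma}\int_{0}^{1}\tilde{h}'(t)^{2}\,dt.\label{eq:q}
\end{equation}
So $q$ has as many positive squares as $M_{v}$. Its bilinear form is $q(h,g)=\int g\,d(Lh)$, where $Lh$ equals $m_{\sigma}h''$ on the open arcs and has the atom $\kappa_{e}(h)$ at $\tau_{e}$. In particular, a homogeneous function $h$ is psh if and only if $Lh\geq0$.

For $\varphi=\theta_{v}+u$, the functions $\varphi_{r}(z)=(\varphi(v+rz)-\varphi(v))/r$ decrease, as $r\to0$, to a homogeneous Lipschitz psh function. We call it the \emph{tangent function} of $\varphi$.

\begin{prop}\label{prop:measure}
The functional $\MA(u)$ is a signed measure of total mass $V$, which is positive outside the vertices. Its atom at $v$ is $q(h)$, where $h$ is the tangent function of $\theta_{v}+u$.
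\end{prop}

\begin{proof}
On the facet $\{\alpha\tau_{e}+\beta\tau_{e'}\}$ of the tangent cone, put $\zeta=\eta(\alpha+\beta)$, and let $\zeta_{r}(v+z)=\zeta(z/r)$. By scaling,
\[
\langle\MA(u),\zeta_{r}\rangle=-[\zeta;\varphi_{r},\varphi_{r}]\longrightarrow-[\zeta;h,h].
\]
A facet contributes to $[\zeta;h,h]$ the amount
\[
m_{\sigma}\iint\eta''(\alpha+\beta)(h_{\beta}-h_{\alpha})^{2}\,d\alpha\,d\beta=m_{\sigma}\int_{0}^{1}h'(t)^{2}\,dt.
\]
An edge contributes $-(M_{v}\mathbf{1})_{e}h(\tau_{e})^{2}$. So the limit is $q(h)$. Outside the vertices $\MA(u)$ is a positive measure by Proposition \ref{prop:positive}, and the existence of the limit shows that this measure is finite near $v$. Thus $\MA(u)$ is a measure with the stated atoms. Lastly, $\langle\MA(u),\chi_{R}\rangle\to V$ by Lemma \ref{lem:cutoff}.
\end{proof}

\begin{rem}\label{rem:subdiv}
Subdividing $X$ does not change $\MA$. If $h$ is PL, then $q(h)=\int h\,d(Lh)$ is the usual tropical self-intersection number \cite{AR}. So for PL functions, $\MA(u)$ is the intersection product $(\theta+u)^{2}\cdot X$, and it agrees with the operators of \cite{BMP,APW} on uniform limits of convex PL functions. It also follows that the Hodge condition does not depend on the subdivision, a fact proved for unimodular subdivisions in \cite{Cartwright}.
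\end{rem}

\begin{lem}\label{lem:touch}
Let $u_{1}\leq u_{2}$ belong to $\PSH(X,\theta)$, with equality at a point $p$ which is a vertex or lies in an open facet. Then $\MA(u_{1})(\{p\})\leq\MA(u_{2})(\{p\})$.
\end{lem}

\begin{proof}
In a facet, the subdifferential of $u_{1}$ at $p$ is contained in that of $u_{2}$. At a vertex, the tangent functions satisfy $h_{1}\leq h_{2}$, and so
\[
q(h_{2})-q(h_{1})=\int(h_{2}-h_{1})\,d(Lh_{1}+Lh_{2})\geq0.\qedhere
\]
\end{proof}

The next proposition is the only place where the Hodge condition is used in solving the equation. Its analogue for convex functions is false, and this is the obstruction found in \cite{APW}.

\begin{prop}\label{prop:raise}
Suppose that $M_{v}$ has exactly one positive eigenvalue, and that $\MA(u)(\{v\})>0$. Then $v$ is exposed for $u$.
\end{prop}

\begin{proof}
Let $h$ be the tangent function and $\nu=Lh\geq0$. Since $\varphi\geq\varphi(v)+h$ near $v$, it suffices to find a PL function $g$ on $\Lambda$ with $Lg\geq0$ and $g<h$.

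The form $q$ has one positive square and $q(h)>0$, so the reverse Cauchy--Schwarz inequality holds. For every $a\in H^{1}(\Lambda)$ it gives
\[
q(a)q(h)\leq q(a,h)^{2}=\Big(\int a\,d\nu\Big)^{2}\leq\nu(\Lambda)\int a^{2}\,d\nu.
\]
Thus $Q(a)=K\int a^{2}d\nu-q(a)$ is non-negative, where $K=\nu(\Lambda)/q(h)$. Let $a$ minimize $Q$ on the unit sphere of $L^{2}(\Lambda)$. We may replace $a$ by $|a|$. The Euler--Lagrange equation is
\[
La=Ka\nu-\lambda a\,dt,\qquad\lambda=Q(a)\geq0.
\]

We claim that $a>0$. Suppose that $a(p)=0$. The one-sided derivatives of $a$ pointing away from $p$ are non-negative, and their weighted sum is $La(\{p\})=0$. So they all vanish. Along an arc issuing from $p$ we then have $a'(t)\leq C\max_{[0,t]}a$, which forces $a=0$ near $p$. Since $\Lambda$ is connected, this would give $a\equiv0$, and the claim follows.

Now $g_{0}=h-a/(K\max a)$ satisfies $g_{0}<h$ and $Lg_{0}\geq0$. Let $g$ be its PL interpolation on a fine mesh containing the points $\tau_{e}$. Then $g$ is convex on the arcs, and $\kappa_{e}(g)\geq\kappa_{e}(g_{0})$, since chords have larger slopes than tangents. For a fine enough mesh we also have $g<h$.
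\end{proof}

\section{The Calabi--Yau theorem}

We first solve the equation for atomic measures by adjusting finitely many heights. For convex functions in the plane this is the method of Alexandrov and Pogorelov, in the form given in \cite{OP}.

Let $S\subset X$ be a finite set consisting of all the vertices and some points in open facets. For $t\in\R^{S}$, put
\[
P_{t}=\sup\{u\in\PSH(X,\theta):u\text{ is PL and }u(p)\leq t_{p}\text{ for all }p\in S\}.
\]
The competitors are at most $\max t$, they include the constant $\min t$, and they are closed under maxima. By Proposition \ref{prop:lip}, $P_{t}$ is the locally uniform limit of an increasing sequence of competitors, and it belongs to $\PSH(X,\theta)$. Also $\sup|P_{t}-P_{t'}|\leq\max|t-t'|$. Replacing $t$ by $P_{t}|_{S}$ does not change $P_{t}$, and therefore
\begin{equation}
\min_{S}P_{t}\leq P_{t}\leq\max_{S}P_{t}.\label{eq:osc}
\end{equation}

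\begin{lem}\label{lem:envelope}
Assume the Hodge condition. Then $\MA(P_{t})=\sum_{p\in S}m_{p}(t)\delta_{p}$, where the $m_{p}$ are continuous in $t$. Moreover, $m_{p}(t)\leq0$ if $P_{t}(p)<t_{p}$.
\end{lem}

\begin{proof}
Suppose that $p$ is exposed for $P_{t}$, and that either $p\notin S$ or $P_{t}(p)<t_{p}$. Choose a small polyhedral neighbourhood $U$ of $p$ whose closure contains no other point of $S$. There is a PL function $g$ near $\overline{U}$, with $\theta_{v}+g$ psh, such that $g<P_{t}$ on $\partial U$ and $g(p)>P_{t}(p)$. If $p\in S$, we can also arrange that $g(p)\leq t_{p}$. Some competitor $u$ exceeds $g$ on $\partial U$. Replacing $u$ by $\max(u,g)$ in $U$ gives a competitor which exceeds $P_{t}$ at $p$, and this is impossible.

The lemma now follows from Propositions \ref{prop:positive} and \ref{prop:raise}, and from the continuity of $\MA$.
\end{proof}

\begin{prop}\label{prop:exist}
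Assume the Hodge condition. Every compactly supported positive measure $\mu$ of mass $V$ equals $\MA(u)$ for some $u\in\PSH(X,\theta)$. We can take $u$ to be the locally uniform limit of a uniformly bounded sequence of PL functions in $\PSH(X,\theta)$.
\end{prop}

\begin{proof}
Suppose first that $\mu=\sum_{p\in S}\mu_{p}\delta_{p}$, and fix $p_{0}\in S$ with $\mu_{p_{0}}>0$. Consider the closed set
\[
\mathcal{T}=\{t\in\R^{S}:t_{p_{0}}=0,\ m_{p}(t)\leq\mu_{p}\text{ for all }p\neq p_{0}\}.
\]
If $t_{p_{0}}=0$ then $P_{t}\leq C_{S}$ on $S$, by Proposition \ref{prop:lip}. Hence, by Lemma \ref{lem:envelope}, $\mathcal{T}$ contains every such $t$ whose other entries exceed $C_{S}$. For $t\in\mathcal{T}$, the total mass forces $m_{p_{0}}(t)\geq\mu_{p_{0}}>0$. So $P_{t}(p_{0})=0$, and $t_{p}\geq P_{t}(p)\geq-C_{S}$ for all $p$. Therefore $\sum t_{p}$ attains its minimum on $\mathcal{T}$, say at $t$.

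Suppose that $m_{p}(t)<\mu_{p}$ for some $p\neq p_{0}$, and let $t'$ be obtained by lowering $t_{p}$ slightly. Then $m_{p}(t')<\mu_{p}$ by continuity. Let $p'\neq p,p_{0}$. If $P_{t'}(p')<t_{p'}$, then $m_{p'}(t')\leq0$. Otherwise $P_{t'}\leq P_{t}$ with equality at $p'$, and $m_{p'}(t')\leq m_{p'}(t)$ by Lemma \ref{lem:touch}. So $t'\in\mathcal{T}$, which contradicts minimality. Thus $m_{p}(t)=\mu_{p}$ for $p\neq p_{0}$, and also for $p=p_{0}$ because the total masses agree.

A general $\mu$ is a weak limit of such measures, with the sets $S$ contained in a fixed compact set $K$. The corresponding solutions have oscillation at most $C_{K}$, by \eqref{eq:osc}, and so they are uniformly Lipschitz. After adding constants, a subsequence converges locally uniformly, and its limit is a solution.
\end{proof}

\subsection{Uniqueness, and necessity of the Hodge condition}

The following argument adapts B\l ocki's proof of uniqueness in the complex case \cite{Blocki}. Uniqueness among convex potentials was proved in \cite{APW}.

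\begin{prop}\label{prop:mono}
Suppose that every compactly supported positive measure of mass $V$ is a Monge--Amp\`ere measure. Let $u_{1},u_{2}\in\PSH(X,\theta)$ and $w=u_{2}-u_{1}$. If $\nu=\MA(u_{2})-\MA(u_{1})$ has compact support and $\int w\,d\nu\geq0$, then $w$ is constant.
\end{prop}

\begin{proof}
Fix a disc $B$ compactly contained in an open facet. Choose $u_{3}$ such that $\MA(u_{3})$ is a positive multiple of Lebesgue measure on $B$. By Alexandrov's theorem, the absolutely continuous part of $D^{2}u_{3}$ is positive definite almost everywhere in $B$. Write $T_{i}=T_{u_{i}}$ and $g=u_{3}-u_{1}$.

Take smoothings $(w_{k})$ and $(g_{k})$. Passing to a subsequence, $dw_{k}$ and $dg_{k}$ have weak$^{*}$ limits $\xi_{w}$ and $\xi_{g}$ in $L_{\mathrm{loc}}^{\infty}$ of the sum of the $|T_{i}|$ and Lebesgue measure. Almost everywhere in the facets, $\xi_{w}=\nabla w$. The products $w_{k}g_{k}$ form a smoothing of $wg$, with limit $\xi_{wg}=w\xi_{g}+g\xi_{w}$. If $b$ is one of $w$, $g$, $wg$, Lemma \ref{lem:ibp} gives, for $f\in\D$,
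\begin{equation}
[f;u_{i},b]+\sum_{e}c_{e}\int_{e}f_{x}b_{x}\,dx=\int T_{i}(df,\xi_{b}).\label{eq:E}
\end{equation}

Put $T=T_{1}+T_{2}$. By \eqref{eq:E} and the definition of $\MA$, we have $\int f\,d\nu=-\int T(df,\xi_{w})$. Take $f=\chi^{2}w_{k}$, where $\chi=\chi_{R}$ with $R$ large, and let $k\to\infty$. This gives
\[
\int\chi^{2}T(\xi_{w},\xi_{w})+2\int\chi w\,T(d\chi,\xi_{w})=-\int w\,d\nu\leq0.
\]
By the Cauchy--Schwarz inequality, the first integral is at most $4\sup w^{2}\int T(d\chi,d\chi)$, which tends to zero by Lemma \ref{lem:cutoff}. Hence $T_{1}\xi_{w}=T_{2}\xi_{w}=0$.

Next, the identity $[f;g,w]=[f;w,g]$ and \eqref{eq:E} show that
\[
\int T_{3}(df,\xi_{w})=\int(T_{2}-T_{1})(df,\xi_{g}).
\]
With the same choice of $f$ we get
\[
\int\chi^{2}T_{3}(\xi_{w},\xi_{w})+2\int\chi w\,T_{3}(d\chi,\xi_{w})=\int(T_{2}-T_{1})(d\chi^{2},\xi_{wg})=[\chi^{2};w,wg].
\]
The right hand side tends to zero by Lemma \ref{lem:cutoff}, applied with $\eta^{2}$ in place of $\eta$. As before, it follows that $T_{3}\xi_{w}=0$. So $\nabla w=0$ almost everywhere in $B$. Since $B$ was arbitrary, $w$ is constant.
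\end{proof}

Combining Propositions \ref{prop:exist} and \ref{prop:mono}, we arrive at our main result.

\begin{thm}\label{thm:main}
Let $(X,\theta)$ be a polarized tropical surface satisfying the Hodge condition. Let $\mu$ be a compactly supported positive measure on $X$ of mass $V$. Then there is a function $u\in\PSH(X,\theta)$, unique up to an additive constant, such that
\[
\MA(u)=\mu.
\]
It is Lipschitz on each facet, and it is the locally uniform limit of a uniformly bounded sequence of PL functions in $\PSH(X,\theta)$.
\end{thm}

\begin{thm}\label{thm:converse}
Suppose that $\theta$ is strictly convex and that the Hodge condition fails. Then some compactly supported positive measure of mass $V$ is not of the form $\MA(u)$.
\end{thm}

\begin{proof}
At some vertex $v$, the matrix $M_{v}$ has an eigenvector $\psi$ with eigenvalue $\lambda>0$ which is orthogonal to the Perron vector. We view $\psi$ as a function on $\Lambda$, affine on arcs. It changes sign. Put $a=\max(\psi,0)$ and $h=\max(-\psi,0)$.

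Both functions are psh. For instance, $\kappa_{e}(a)=\lambda\psi(\tau_{e})$ if $\psi(\tau_{e})>0$, and otherwise $a$ attains its minimum at $\tau_{e}$ with value zero. The measure $Lh$ is supported where $a=0$, so $q(h,a)=0$. Also $q(h)=\lambda\sum_{e}h(\tau_{e})^{2}>0$.

Define $u$ by $\theta_{v}+u=\max(\theta_{v},\delta+\epsilon h)$ on the star of $v$, and $u=0$ elsewhere. For small $\epsilon,\delta>0$, this is an element of $\PSH(X,\theta)$ supported near $v$. The measure $\MA(u)$ is positive and compactly supported, with atom $\epsilon^{2}q(h)$ at $v$. Write $La=\sum a_{i}\delta_{z_{i}}\neq0$, and put $p_{i}=v+rz_{i}$. For small $r,s>0$, the measure
\[
\mu=\MA(u)+s\sum a_{i}(\delta_{p_{i}}-\delta_{v})
\]
is positive. For any psh function $\varphi$ with tangent function $h_{\varphi}$, we have
\[
\sum a_{i}(\varphi(p_{i})-\varphi(v))\geq r\,q(h_{\varphi},a)=r\int a\,d(Lh_{\varphi})\geq0.
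\]
The left hand side vanishes for $\varphi=\theta_{v}+u$. So if $\MA(u')=\mu$, then $\int(u'-u)\,d(\mu-\MA(u))\geq0$. If the equation were always solvable, Proposition \ref{prop:mono} would make $u'-u$ constant. This is impossible, as $\mu\neq\MA(u)$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:smooth}
A \emph{smooth} tropical surface is locally the Bergman fan of a loopless matroid of rank three. The rays of such a fan are indexed by the flats $F$ of rank one and $G$ of rank two, and its link is connected. Let $n_{F}$ be the number of flats $G$ containing $F$. The balancing relations give $M_{GG}=-1$ and $M_{FF}=1-n_{F}$, and $M_{FG}=1$ when $F\subset G$. Two distinct flats $F$ lie in exactly one $G$, so
\[
a\cdot Ma=\Big(\sum_{F}a_{F}\Big)^{2}-\sum_{G}\Big(a_{G}-\sum_{F\subset G}a_{F}\Big)^{2}.
\]
Hence $M$ has exactly one positive eigenvalue; this is the first case of the Hodge--Riemann relations of \cite{AHK}. By Remark \ref{rem:subdiv}, Theorem \ref{thm:main} applies to every polarized smooth tropical surface.
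\end{example}

\begin{example}
Let $X\subset\R^{3}$ be the standard tropical plane. It consists of the six quadrants spanned by pairs among $e_{1},\dots,e_{4}$, where $\sum e_{i}=0$. All entries of $M_{0}$ equal one. Take $\theta(e_{i})=1/4$, so that $c_{e}=1$ and $V=1$. Put $s=1/\sqrt{2}$, and let
\[
u(x_{i}e_{i}+x_{j}e_{j})=-s\min(x_{i},x_{j},1)\qquad\text{for }\{i,j\}=\{1,2\},\{3,4\},
\]
with $u=0$ on the other quadrants. Then $\kappa_{e}(u)=-s\geq-1$, so $u\in\PSH(X,\theta)$. The atoms of $\MA(u)$ at $p=e_{1}+e_{2}$ and at $-p$ both equal $s^{2}=1/2$. The atom at the origin is $1-2s^{2}=0$, by \eqref{eq:q}. Thus $\MA(u)=(\delta_{p}+\delta_{-p})/2$. But
\[
(\theta+u)(p)+(\theta+u)(-p)=1-\sqrt{2}<0,
\]
so the unique solution is not convex at the origin.
\end{example}

\begin{rem}
Let us compare with the complex picture. The plane above corresponds to $\mathbb{P}^{2}$ with four general lines. The line through $p$ and $-p$ corresponds to the diagonal joining two opposite double points, which becomes a $(-1)$-curve when these points are blown up. A psh tangent function is a class that is non-negative on the boundary curves. Convexity demands in addition that it be non-negative on this diagonal.
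\end{rem}

\begin{example}
Let $X$ be a closed triangulated surface with an integral affine structure outside a finite set $\Delta$ of vertices, where it has focus-focus singularities \cite{KS}. Near a point of $\Delta$, the surface is $\R^{2}$ with $\kappa(f)$ replaced by $\kappa(f)-k\,\partial_{\tau}f$ along the ray spanned by $\tau=(1,0)$, for some $k\geq1$. Hence $q(h)=q_{\R^{2}}(h)-kh(\tau)^{2}$. This form has at most one positive square, and it is positive at $h=\max(-x,|y|)$. So the Hodge condition holds.

Apply Theorem \ref{thm:main} with $\mu$ proportional to the affine area. We find that every polarization contains a unique potential $\varphi$ with $\det D^{2}\varphi$ a positive constant on $X\setminus\Delta$ and with no mass at any point of $\Delta$. By the regularity theory in the plane \cite{Figalli}, $\varphi$ is smooth and strictly convex on $X\setminus\Delta$. This extends the two-dimensional case of \cite{CY} to prescribed singular affine structures. Earlier results construct the affine structure together with the metric \cite{Loftin}, or treat particular spaces such as the boundary of a simplex \cite{HJMM,AHJMM}. We make no claim about the asymptotics of $\varphi$ at $\Delta$.
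\end{example}

\section{Convex potentials and higher dimensions}

In this section $X$ is a balanced polyhedral space of dimension $d$, with positive weights and finitely many cells. Near each point it is a fan in a real vector space, the \emph{local fan}, and affine functions are restrictions of affine functions on that vector space. A continuous function is \emph{locally convex} if it has a local affine support at every point. A \emph{potential} is a collection of local PL functions whose differences are affine.

We use the corner locus $\varphi\cdot Z$ of a potential on a cycle $Z$, allowing real slopes and weights \cite{AR,BBS}. This product is local, bilinear and commutative, and we abbreviate $\varphi^{j}\cdot X$ to $\varphi^{j}$. If $\varphi$ is locally convex and $Z$ is effective, then $\varphi\cdot Z$ is effective. If $\Gamma$ is a curve and $f,w$ are bounded PL functions, summation by parts gives
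\begin{equation}
\int f\,d(w\cdot\Gamma)=-D_{\Gamma}(f,w),\qquad D_{\Gamma}(f,w)=\int_{\Gamma}f'w',\label{eq:parts}
\end{equation}
where the last integral is taken with the weights of $\Gamma$. In particular $w\cdot\Gamma$ has degree zero. So the degree of a product of $d$ potentials is unchanged when bounded PL functions are added to them.

As in the proof of Theorem \ref{thm:converse}, we shall produce unsolvable equations by spreading out an atom.

\begin{lem}\label{lem:sweep}
Let $\varphi$ be a potential, let $x,p_{1},\dots,p_{r}\in X$, and write $\Delta f=\sum f(p_{i})-rf(x)$. For $\epsilon>0$, put
\[
\mu=\varphi^{d}+\epsilon\Big(\sum\delta_{p_{i}}-r\delta_{x}\Big).
\]
Let $f=g_{1}-g_{2}$ be a bounded function with $\Delta f\neq0$, where $g_{1},g_{2}$ are locally convex potentials. Then there is no sequence of bounded PL functions $w_{k}$ such that, with $\psi_{k}=\varphi+w_{k}$,

i) the curves $\Gamma_{k}=\sum_{j=0}^{d-1}\varphi^{j}\psi_{k}^{d-1-j}$ are effective,

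ii) $\Delta w_{k}\geq0$,

iii) the integrals of $w_{k}$ and of $f$ against $\psi_{k}^{d}-\mu$ tend to zero.
\end{lem}

\begin{proof}
We have $\psi_{k}^{d}-\varphi^{d}=w_{k}\cdot\Gamma_{k}$. By \eqref{eq:parts} and iii),
\[
D_{\Gamma_{k}}(w_{k},w_{k})=-\epsilon\Delta w_{k}+o(1),\qquad D_{\Gamma_{k}}(f,w_{k})=-\epsilon\Delta f+o(1).
\]
By i) the forms $D_{\Gamma_{k}}$ are positive semidefinite, so ii) gives $D_{\Gamma_{k}}(w_{k},w_{k})\to0$. Moreover,
\[
D_{\Gamma_{k}}(f,f)\leq\sup|f|\,\big(\deg g_{1}\cdot\Gamma_{k}+\deg g_{2}\cdot\Gamma_{k}\big),
\]
and the right hand side is independent of $k$. The Cauchy--Schwarz inequality now gives $\Delta f=0$, a contradiction.
\end{proof}

\subsection{The conjecture of Amini, Piquerez and Wu}

A \emph{circuit} is a one-dimensional balanced fan whose $k\geq2$ rays span a space of dimension $k-1$. Up to real linear isomorphism, the circuits are exactly the one-dimensional Bergman fans. A \emph{book} is the product of a circuit and $\R^{d-1}$.

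\begin{defn}
A $d$-dimensional fan $\Sigma$ is \emph{obstructed} if there are a homogeneous, locally convex PL function $h\geq0$ with $h^{d}\cdot\Sigma>0$, and nonzero points $z_{1},\dots,z_{r}\in\Sigma$, $r\geq2$, such that $\sum z_{i}=0$ and $h(z_{i})=0$ for all $i$.
\end{defn}

\begin{prop}\label{prop:book}
If no local fan of a balanced fan $\Sigma$ is obstructed, then $\Sigma$ is a book.
\end{prop}

\begin{proof}
We begin with two observations. First, if $\Sigma'$ is obstructed by $h$, then $\Sigma'\times\R$ is obstructed by $h(z)+|t|$.

Second, if nonzero points of $\Sigma$ sum to zero, then their span $W$ meets the span of every facet nontrivially. Otherwise, a basis $\ell_{1},\ell_{2},\dots$ of $W^{\perp}$ contains $d$ forms, say the first ones, which are independent on some facet. Let $p$ be an interior point of that facet. The effective cycle $|\ell_{1}-\ell_{1}(p)|\cdots|\ell_{d}-\ell_{d}(p)|\cdot\Sigma$ has positive weight at $p$, and it has the same degree as $|\ell_{1}|\cdots|\ell_{d}|\cdot\Sigma$. So $h=\sum|\ell_{i}|$ obstructs $\Sigma$.

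We now use induction on $d$. Let $d=1$. If $\Sigma$ is not a circuit, a proper subset of its rays satisfies a positive linear relation. The function with slope zero on these rays, and positive slope on the others, obstructs $\Sigma$.

Let $d\geq2$. It suffices to show that $\Sigma$ contains a line $W$ through the origin. Indeed, every facet is then parallel to $W$, by the second observation. At a cell of codimension one which is not parallel to $W$, balancing gives facets of equal weight on both sides. So a generic translate of $W$ which meets $\Sigma$ stays in $\Sigma$, with constant weight. Thus $\Sigma=\Sigma'\times W$, and $\Sigma'$ is a book by the first observation and induction.

At a nonzero point, the local fan of $\Sigma$ has a factor $\R$, and so it is a book by induction. Let $Z$ be the set of nonzero points where it is not a linear space. If $Z$ is empty, then $\Sigma\setminus\{0\}$ is locally a $d$-dimensional linear subspace. By connectedness of such a subspace minus the origin, $\Sigma$ contains all of it. If $Z$ is nonempty, it is closed in $\Sigma\setminus\{0\}$ and is locally a $(d-1)$-dimensional linear subspace. For $d\geq3$, the same argument shows that $\Sigma$ contains this subspace.

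It remains to treat the case where $d=2$ and some ray $R$ lies in $k\geq3$ facets. Suppose that $\Sigma$ contains no line through the origin. We choose a fan structure with pointed cones. We may replace $\Sigma$ by the closure of the component of $\Sigma\setminus\{0\}$ containing $R$, since an obstruction there extends by zero. Let $n$ be the dimension of the span of $\Sigma$.

Let $\ell$ be a linear form which vanishes on no ray. The corner locus of $\max(\ell,0)$ consists of one ray in each facet where $\ell$ changes sign. Let $m(\ell)$ be the number of these rays, and let $W$ be their span. They satisfy a positive linear relation. By the second observation, $W$ contains the kernel of $\ell$ in the span of each facet. So each facet spans a line modulo $W$, and by connectedness this is the same line for all facets. Hence $\dim W=n-1$.

We claim that the $m(\ell)$ rays form a circuit. If not, there is a positive relation among them which omits some ray $R'$. Choose a narrow sector around $R'$ inside its facet. On this sector, replace $\max(\ell,0)$ by the linear function with the same values on the two sides. The resulting function $h\geq0$ is locally convex and vanishes on the rays of the relation. Its corner locus contains the side of the sector where $h>0$, so $h^{2}\cdot\Sigma>0$. This obstructs $\Sigma$, and the claim follows. Thus $m(\ell)=n$ for every such $\ell$.

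Modulo $R$, the $k$ neighbours of $R$ form a circuit. Also, no other ray is parallel to $R$. So we can choose a form which vanishes on $R$ and on no other ray, and which is positive on exactly one neighbour of $R$. Perturb it to forms $\ell_{+}$ and $\ell_{-}$ which are respectively positive and negative on $R$. Then $m(\ell_{+})-m(\ell_{-})=(k-1)-1>0$, a contradiction.
\end{proof}

Now let $\overline{X}$ be a compact tropical variety with a K\"ahler form $\theta$ in the sense of \cite{APW}, and let $X$ be its open part. Thus $\theta$ has local weights $h_{\theta}$, and each of them has at every point an affine support that touches it only there. Let $\mathrm{CPSH}_{\theta}$ be the set of continuous $u$ on $\overline{X}$ for which the functions $h_{\theta}+u$ are locally convex. We use two facts from \cite{APW}. Every $u\in\mathrm{CPSH}_{\theta}$ is a uniform limit of functions $u_{k}\in\mathrm{CPSH}_{\theta}$ for which the $h_{\theta}+u_{k}$ are PL; this is Theorem A there. The measure $\MA_{\theta}(u)$ is then the weak limit of the intersection products $(h_{\theta}+u_{k})^{d}$.

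\begin{thm}\label{thm:APW}
Suppose that every finitely supported positive measure on $X$ of mass $\deg\theta^{d}$ equals $\MA_{\theta}(u)$ for some $u\in\mathrm{CPSH}_{\theta}$. Then every local fan of $X$ is a book.
\end{thm}

\begin{proof}
By Proposition \ref{prop:book}, it suffices to show that no local fan is obstructed. Suppose that the local fan at $x$ is obstructed by $h$ and $z_{1},\dots,z_{r}$.

Choose a polyhedral neighbourhood $U$ of $x$, and normalize $h_{\theta}$ so that $h_{\theta}(x)=0$ and $h_{\theta}\geq4\delta>0$ on $\partial U$. Approximating the zero function, we get a locally convex PL potential $g_{0}$ within $\delta$ of $h_{\theta}$. Let $H\geq0$ be a homogeneous, locally convex PL function on the local fan. For small $s>0$, the function $\max(g_{0},2\delta+sH)$ equals $2\delta+sH$ near $x$, and equals $g_{0}$ near $\partial U$. So it extends by $g_{0}$ to a locally convex potential on $X$. Let $\varphi$, $g_{1}$ and $g_{2}$ be the potentials obtained by taking $H$ to be $h$, a polyhedral norm, and zero.

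Put $p_{i}=x+tz_{i}$ with $t>0$ small. Then $\Delta\varphi=0$ and $\Delta(g_{1}-g_{2})>0$. The measure $\varphi^{d}$ is positive and has an atom at $x$. So for small $\epsilon$, the measure $\mu$ of Lemma \ref{lem:sweep} is positive, of mass $\deg\theta^{d}$.

Suppose that $\MA_{\theta}(u)=\mu$, and let $\psi_{k}=h_{\theta}+u_{k}$ be PL approximations as above. Condition i) holds because $\varphi$ and $\psi_{k}$ are locally convex. An affine support of $\psi_{k}$ at $x$ is a minorant on each segment $[x,p_{i}]$, and $\sum z_{i}=0$; this gives ii). Condition iii) holds because $w_{k}$ converges uniformly on $\overline{X}$ and $\psi_{k}^{d}\to\mu$ weakly. This contradicts Lemma \ref{lem:sweep}.
\end{proof}

\begin{rem}
It is conjectured in \cite{APW} that the equation is always solvable if and only if $X$ is locally the product of $\R^{d-1}$ and a matroidal curve. The ``if'' part is Theorem D there, and Theorem \ref{thm:APW} is the ``only if'' part. Here ``matroidal'' has to be read up to real linear isomorphism. Indeed, changing the lattice of a Bergman fan leaves its convex functions unchanged, and only rescales their Monge--Amp\`ere measures. The idea of using an atom at a point where the potential is not strictly convex is due to \cite{APW}, where it gives non-existence under a genericity assumption. The new ingredient is Proposition \ref{prop:book}.
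\end{rem}

\subsection{A counterexample in dimension three}

On a surface, a PL potential $\psi$ is psh when $\psi\cdot X$ is effective. In dimension three, the corresponding condition is that $\psi\cdot X$ and $\psi^{2}\cdot X$ be effective; it makes the linearized equation degenerate elliptic.

The solution in Theorem \ref{thm:main} is a limit of PL psh functions. Their Monge--Amp\`ere measures have mass $V$, are positive off the vertices and have bounded atoms at them. So they converge to $\mu$ \emph{narrowly}, that is, against all bounded continuous functions. We show that the analogue of this statement fails on a smooth tropical threefold.

\begin{thm}\label{thm:three}
Let $X\subset\R^{5}$ be the Bergman fan of the graphic matroid of $K_{2,3}$. There are a homogeneous convex PL function $\theta$, positive off the origin, and a finitely supported positive measure $\mu$ on $X$ of mass $\deg\theta^{3}$, with the following property. There is no uniformly bounded, locally uniformly convergent sequence of PL functions $u_{k}$ such that $(\theta+u_{k})\cdot X$ and $(\theta+u_{k})^{2}\cdot X$ are effective and $(\theta+u_{k})^{3}\cdot X\to\mu$ narrowly.
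\end{thm}

\begin{proof}
Let $Y\subset\R^{6}$ be the product of three tropical lines. The $i$-th line has coordinates $(a_{i},b_{i})$ and rays $r_{i}=(1,0)$, $s_{i}=(0,1)$ and $t_{i}=(-1,-1)$. Write $r$, $s$ and $t$ for the sums of the $r_{i}$, $s_{i}$ and $t_{i}$. Then $Y$ is the Bergman fan of three triangles sharing an edge, and $s$ is the ray of the common edge. Deleting this edge leaves $K_{2,3}$. So $X=\pi_{*}Y$, where $\pi$ is the projection along $s$ (see \cite{Shaw}). The map $\pi|_{Y}$ has nontrivial fibres only in the octant $O$ spanned by $s_{1},s_{2},s_{3}$.

Put $A=\max(a_{1},a_{2},a_{3})$. Put $E=\min(b_{1},b_{2},b_{3})$ on $O$, and $E=0$ on the rest of $Y$. The function $A+E-b_{1}$ is constant on the fibres of $\pi|_{Y}$, so it descends to a homogeneous PL function $\psi$ on $X$. Directly from the definition of the corner locus,
\[
E\cdot Y=\sum_{i<j}[s_{i},s_{j}]-\sum_{i}[s,s_{i}],\qquad E^{2}\cdot Y=[s]-\sum_{i}[s_{i}],\qquad E^{3}\cdot Y=[0].
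\]
Here brackets denote the cone spanned by the listed vectors, with weight one. Since $A$ vanishes on $O$, we have $A\cdot E\cdot Y=0$.

If we translate $A$ by a generic vector $c$, its square cuts out on $Y$ the curve $\{a\in c+\R(1,1,1)\}$, with weight one. This curve has five ends, and letting $c\to0$ gives
\[
A^{2}\cdot Y=[r]+[t]+\sum_{i}[s_{i}],\qquad A^{3}\cdot Y=0.
\]
Now $A\cdot Y$ is effective, and $\pi$ contracts the cones $[s,s_{i}]$ and $[s]$. By the projection formula,
\[
\psi\cdot X\geq0,\qquad\psi^{2}\cdot X=[\pi r]+[\pi t],\qquad\psi^{3}\cdot X=[0].
\]
The curve $A^{2}\cdot X$ has the five rays $z_{1},\dots,z_{5}=\pi r,\pi t,\pi s_{1},\pi s_{2},\pi s_{3}$, and $\sum\psi(z_{i})=0$.

Choose a homogeneous convex PL function $N$ on $\R^{5}$, positive off the origin, such that $\psi+N$ is the restriction of another such function $\theta$. This is possible since every homogeneous PL function is a difference of convex ones. Put
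\[
\varphi=\psi+\max(N,1),\qquad f=N-\max(N,1).
\]
Then $\varphi-\theta$ is bounded. Expanding the powers, we see that $\varphi\cdot X$, $\varphi^{2}\cdot X$ and $\varphi^{3}\cdot X$ are effective, and that the last has an atom at $x=0$. Let $p_{i}=\delta z_{i}$ with $\delta>0$ small, so that $\Delta\varphi=0$ and $\Delta f>0$. Let $\mu$ be as in Lemma \ref{lem:sweep}, with $\epsilon$ so small that $\mu\geq0$.

Suppose that a sequence $u_{k}$ exists. Put $\psi_{k}=\theta+u_{k}$ and $w_{k}=\psi_{k}-\varphi$. We verify the three conditions of Lemma \ref{lem:sweep}.

For i), we must show that $\varphi\cdot\psi_{k}\cdot X$ is effective. Fix an edge of a subdivision on which both functions are affine. The fan transverse to this edge is linearly isomorphic to the Bergman fan of a matroid of rank three. So its form $q$ has one positive square, by Example \ref{ex:smooth}. The two potentials induce homogeneous functions $h_{1},h_{2}$ on it, with $Lh_{i}\geq0$ and $q(h_{i})\geq0$. The Perron vector $G$ satisfies $q(G)>0$ and $q(h_{i},G)=\int G\,d(Lh_{i})\geq0$. Hence $h_{1}$ and $h_{2}$ lie in the same half of the cone $\{q\geq0\}$. The weight of the edge, which is $q(h_{1},h_{2})$, is therefore non-negative.

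For ii), note that $\psi_{k}\cdot(A^{2}\cdot X)=A^{2}\cdot(\psi_{k}\cdot X)$ is effective, since $A$ is convex. So $\psi_{k}$ is convex along the five rays, and the sum of its slopes at the origin is non-negative. Thus $\Delta w_{k}=\Delta\psi_{k}\geq0$.

For iii), recall that a narrowly convergent sequence of signed measures on a Polish space is bounded in total variation and uniformly tight \cite[Theorem 8.6.2]{Bogachev}. The $w_{k}$ are uniformly bounded and converge locally uniformly, so iii) follows. This contradicts Lemma \ref{lem:sweep}.
\end{proof}

\end{document}
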